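\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\de}{\coloneqq}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\QR}{Q^{\mathrm{REM}}}
\newcommand{\KR}{K^{\mathrm{REM}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
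\newtheorem{rem}[thm]{Remark}

\title{The two-temperature overlap of the branching Brownian motion: critical slope and sharp comparison with the REM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bonnefont proved that, in the glassy phase, the mean overlap at two different temperatures is strictly smaller for the branching Brownian motion than for the random energy model. We determine the size of this gap, up to universal constants, for all pairs of temperatures in that phase. We also give an explicit equivalent of the mean overlap when one temperature becomes critical, uniformly in the other, and we describe the law of the overlap in this limit. In particular, the mean overlap has an explicit right-derivative at the critical point, which does not depend on the second temperature. This answers a question of Bonnefont, Pain and Zindy.
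\end{abstract}

\section{Introduction}

\subsection{Overview}

Since the work of Derrida and Spohn \cite{DS}, the branching Brownian motion (BBM) has served as a model of a disordered system with logarithmically correlated energies. It has the same free energy as Derrida's random energy model (REM) \cite{Der}, whose energies are independent. At a single temperature, it also has the same limiting overlap distribution. Yet the extreme energies of the two models differ: those of the REM form a Poisson process, while those of the BBM come in clusters, described by a decoration process \cite{ABBS,ABK}.

The clusters become visible when two particles are sampled at different temperatures. For the REM, this two-temperature overlap was studied by Kurkova \cite{Kur} and by Derrida and Mottishaw \cite{DM}. Following the work of Pain and Zindy \cite{PZ} on the discrete Gaussian free field, Bonnefont \cite{Bon} proved that it converges for the BBM, and that its mean is strictly smaller than for the REM. His argument does not estimate the difference.

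The closest quantitative result is due to Bonnefont, Pain and Zindy \cite{BPZ}. They fix one inverse temperature $\beta'$ above the critical value $\beta_c$, and let the other one, $\beta$, decrease to $\beta_c$. They show that the mean overlap is of order $(\beta-\beta_c)\log\frac1{\beta-\beta_c}$ for the REM, and lies between two multiples of $\beta-\beta_c$ for the BBM. They ask whether, for the BBM, its ratio to $\beta-\beta_c$ has a limit.

We show that this limit exists and we compute it. Our asymptotics are uniform in $\beta'$, so both temperatures may become critical, at arbitrary rates. We then obtain the order of the gap between the two models on the whole glassy phase, including nearly equal temperatures and very low ones.

The proofs in \cite{Bon,BPZ} use descriptions of the decoration along a backward path. We use the F-KPP equation instead. Reading statistics of the extremal process from the shift of an F-KPP front is an idea of Brunet and Derrida \cite{BD}, developed rigorously for small initial data by Mytnik, Roquejoffre and Ryzhik \cite{MRR}. Here the mean overlap turns out to measure the interaction between two fronts, one for each temperature, and our main task is to compute this interaction.

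\subsection{Model and results}

Consider a binary BBM with branching rate $1$ and standard Brownian trajectories. Let $\mathcal N_t$ be its population at time $t$, and $x_v(t)$ the position of $v\in\mathcal N_t$. The Gibbs measure $\mathcal G_{\beta,t}$ gives $v$ a mass proportional to $\e^{\beta x_v(t)}$. The overlap $q_t(v,v')$ is the fraction of $[0,t]$ during which $v$ and $v'$ have the same ancestor. The critical inverse temperature is $\beta_c=\sqrt2$.

Let $(\xi_i)$ be a Poisson point process with intensity $\e^{-\sqrt2x}\dd x$, and let $(\Delta^i_j)_{j\ge0}$ be independent copies of the decoration $0=\Delta_0\ge\Delta_1\ge\cdots$ of \cite{ABBS,ABK}. By \cite[Theorem 1.1]{Bon}, for $\beta,\beta'>\beta_c$ and $a\in(0,1)$, the variable $\mathcal G_{\beta,t}\otimes\mathcal G_{\beta',t}(q_t\ge a)$ converges in law to
\[
Q=Q(\beta,\beta')\de\frac{\sum_i\big(\sum_j\e^{\beta(\xi_i+\Delta^i_j)}\big)\big(\sum_j\e^{\beta'(\xi_i+\Delta^i_j)}\big)}{\big(\sum_{i,j}\e^{\beta(\xi_i+\Delta^i_j)}\big)\big(\sum_{i,j}\e^{\beta'(\xi_i+\Delta^i_j)}\big)}.
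\]
Thus $\E[Q]$ is the limiting mean overlap. The limit $\QR$ for the REM is obtained by keeping only the terms $j=0$. By symmetry, we always assume $\beta_c<\beta\le\beta'$, and we set
\[
\ep\de1-\frac{\beta_c}{\beta},\qquad \ep'\de1-\frac{\beta_c}{\beta'},\qquad \rho\de\frac{\ep}{\ep'}\in(0,1].
\]
For $r\ge0$ and $a,a'>0$, define
\[
g(r)\de\int_0^\infty y\,\e^{-y-\pi r^2y^2/4}\dd y,\qquad
\Lambda(a,a')\de\int_0^1\frac{aa'\dd\theta}{\theta a+(1-\theta)a'}=\frac{aa'\log(a/a')}{a-a'}.
\]
The function $g$ is a decreasing probability density on $\R_+$, with $g(0)=1$ and $g(r)\sim2/(\pi r^2)$ at infinity. Finally, let
\[
K(\rho)\de\int_0^\infty\Lambda\big(g(r),g(\rho r)\big)\dd r,\qquad
\KR(\rho)\de\Lambda(1,1/\rho)=\frac{\log(1/\rho)}{1-\rho}.
\]
The function $K$ is finite, continuous and decreasing on $[0,1]$, and $K(1)=\KR(1)=1$. Since $\Lambda$ is homogeneous and $\Lambda(1,\cdot)$ is strictly concave, Jensen's inequality under $g(r)\dd r$ gives
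\begin{equation}\label{jensen}
K(\rho)<\KR(\rho),\qquad 0<\rho<1.
\end{equation}

\begin{thm}\label{thm1}
\begin{enumerate}
\item As $\beta\downarrow\beta_c$, uniformly in $\beta'\ge\beta$,
\[
\E[Q]\sim K(\rho)\,\ep\qquad\text{and}\qquad\E[\QR]\sim\KR(\rho)\,\ep.
\]
In particular, for every fixed $\beta'>\beta_c$,
\[
\lim_{\beta\downarrow\beta_c}\frac{\E[Q(\beta,\beta')]}{\beta/\beta_c-1}=\kappa\de\int_0^\infty\frac{g(r)\log(1/g(r))}{1-g(r)}\dd r.
\]
\item Suppose that $\ep\to0$, $\rho\to\rho_0\in[0,1]$ and $\beta_c/\beta'\to\gamma\in(0,1]$. Let $\sigma,\sigma'$ be independent with Laplace transform $s\mapsto\e^{-s^\gamma}$, and put
\[
\Theta_{r,x}\de\frac{xg(r)}{1+xg(r)}\cdot\frac{(xg(\rho_0r))^{1/\gamma}\sigma}{\sigma'+(xg(\rho_0r))^{1/\gamma}\sigma}.
\]
Then, for every continuous function $\varphi$ on $[0,1]$,
\[
\frac1\ep\,\E[Q\,\varphi(Q)]\longrightarrow\int_0^\infty\!\!\int_0^\infty\E\big[\Theta_{r,x}\,\varphi(\Theta_{r,x})\big]\frac{\dd x}{x^2}\dd r.
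\]
\end{enumerate}
\end{thm}

Numerical integration gives $\kappa\approx2.20$. For fixed $\beta'$, the REM asymptotics are already in \cite[Theorem 1.1]{BPZ}. Part (ii) shows that the mean is carried by an event of probability of order $\ep$, on which $Q$ is of order one.

The second result holds at all temperatures of the glassy phase. It is the quantitative form of the inequality $\E[Q]<\E[\QR]$ of \cite[Theorem 1.2]{Bon}.

\begin{thm}\label{thm2}
There are universal constants $c,C>0$ such that, for all $\beta_c<\beta<\beta'$, we have $c\,\ep\le\E[Q]\le C\ep$ and
\begin{equation}\label{gap}
c\,\ep\,(1-\rho)\log\frac1\rho\ \le\ \E[\QR]-\E[Q]\ \le\ C\ep\,(1-\rho)\log\frac1\rho.
\end{equation}
\end{thm}

\begin{rem}
When $\beta$ stays away from $\beta_c$, the gap is therefore of the order of $(1/\beta-1/\beta')^2$, the squared difference of the temperatures. Theorem \ref{thm2} compares means. We do not know whether $Q$ is stochastically smaller than $\QR$.
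\end{rem}

\subsection{Organization of the paper}

Section \ref{sec2} proves Theorem \ref{thm1}, and Section \ref{sec3} proves Theorem \ref{thm2}. The estimates on the F-KPP equation and on the first atoms of the decoration are established in the Appendix.

Throughout, $b\de\beta/\beta_c$ and $\alpha\de1/b=1-\ep$, and likewise with primes. The constants $c,C>0$ may change from line to line, and $\asymp$ denotes equality up to such constants.

\section{Proof of Theorem \ref{thm1}: the overlap near the critical temperature}\label{sec2}

\subsection{Clusters and the F-KPP equation}

We change coordinates by setting
\[
X_v(t)\de2t-\sqrt2\,x_v(t),\qquad d_j\de-\sqrt2\,\Delta_j,\qquad S_b\de\sum_{j\ge0}\e^{-bd_j},\qquad f(t)\de(4\pi t^3)^{-1/2}.
\]
In these coordinates, particles have drift $2$ and variance $2$, and the extremal ones are the lowest. We write $\langle\zeta,\phi\rangle$ for the integral of $\phi$ against a point measure $\zeta$. The following facts are known.

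\begin{prop}\label{known}
\begin{enumerate}
\item \textup{(\cite{LS}; see \cite[Section 2]{MRR} for the normalization.)} Almost surely, $\sum_v\e^{-X_v(t)}\to0$ and $\sum_vX_v(t)\e^{-X_v(t)}\to Z\in(0,\infty)$. The function $\omega(x)\de1-\E[\exp(-\e^{-x}Z)]$ solves $\omega''+2\omega'+\omega-\omega^2=0$, and $\omega(x)\sim x\e^{-x}$ at $+\infty$.
\item \textup{(\cite{ABBS,ABK}; see \cite[Section 2.2]{Bon} for these test functions.)} There is $c_\star>0$ such that the cluster measure
\[
\N\de c_\star\int_\R\e^x\,\p\Big(\sum_j\delta_{x+d_j}\in\cdot\Big)\dd x
\]
has the following property. If $\phi\ge0$ is continuous and is $O(\e^{-bx})$ at $+\infty$ for some $b>1$, then
\[
\E\Big[\e^{-\sum_v\phi(X_v(t)+\log f(t))}\Big]\xrightarrow[t\to\infty]{}\E\Big[\exp\big(-Z\,\N[1-\e^{-\langle\zeta,\phi\rangle}]\big)\Big].
\]
\item \textup{(\cite[Proposition 1.5]{CHL}.)} For $s\ge0$, $\E[\#\{j:d_j\le s\}^2]\le C(1+s)\e^{2s}$. Hence $\E[S_b^2]<\infty$ for all $b>1$.
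\end{enumerate}
\end{prop}

By (i), the function $\e^x\omega$ has second derivative $\e^x\omega^2$, and its slope increases from $0$ to $1$. So $\int\e^x\omega^2\dd x=1$, and there is $c_\omega\in\R$ such that
\begin{equation}\label{entropy}
\int_\R z\,\e^z\,\omega(z-\log m)^2\dd z=m\log m+c_\omega m,\qquad m>0.
\end{equation}

Let $\U_L$ be the set of continuous $u_0:\R\to[0,1]$ such that $w_0\de\e^xu_0$ satisfies $w_0\le L$ and $\int_0^\infty xw_0\dd x\le L$. For $u_0\in\U_L$, put
\begin{equation}\label{mckean}
u(t,x)\de1-\E\Big[\prod_{v\in\mathcal N_t}\big(1-u_0(x+X_v(t))\big)\Big],\qquad w\de\e^xu,\qquad J\de\e^xu^2.
\end{equation}
By \cite{McK}, $\partial_tu=\partial_x^2u+2\partial_xu+u-u^2$, that is, $\partial_tw=\partial_x^2w-J$.

The next two statements are versions of Bramson's results \cite{Bra} that are uniform over $\U_L$. They are proved in Appendices \ref{appA} and \ref{appB}. We write $\Omega(x)\de(1+x_+)\e^{-x_+}$, which is non-increasing.

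\begin{lem}\label{apriori}
If $u_0\in\U_L$, then $u(t,x)\le C\,\Omega(x+\frac32\log(1+t))$ for all $t\ge0$ and $x\in\R$, where $C$ depends only on $L$. Moreover, $\int w_0\dd x=\int_0^\infty\!\int J\dd x\dd t$, the limit $M(u_0)\de\lim_{t\to\infty}\int xw(t,x)\dd x$ exists, and for every $a\in\R$,
\begin{equation}\label{M}
M(u_0)=\int_\R(x-a)w_0(x)\dd x-\int_0^\infty\!\!\int_\R(x-a)J(t,x)\dd x\dd t.
\end{equation}
\end{lem}

Identities of this kind, which link the position of a front to its nonlinear term, were used by Berestycki, Brunet and Derrida \cite{BBD}. The freedom to choose $a$ will be important.

\begin{prop}\label{wave}
Let $m_t(u_0)\de M(u_0)-\int x(1-\e^{-x^2/4t})w_0(x)\dd x$. If $u_0^n\in\U_L$, $t_n\to\infty$ and $m_{t_n}(u^n_0)\to m$, then for every $x\in\R$,
\[
u^n\big(t_n,x+\log f(t_n)\big)\longrightarrow1-\E[\exp(-m\e^{-x}Z)].
\]
When $m>0$, this limit is $\omega(x-\log m)$.
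\end{prop}

For a fixed $u_0$, we have $m_t(u_0)\to M(u_0)$. Comparing with Proposition \ref{known}(ii), we get, for every $\phi$ allowed there,
\begin{equation}\label{duality}
M(1-\e^{-\phi})=\N[1-\e^{-\langle\zeta,\phi\rangle}].
\end{equation}

The initial data attached to a temperature are $u^{b,\mu}(x)\de1-\exp(-(\mu\e^{-x})^b)$, with $\mu>0$. By \eqref{duality},
\begin{equation}\label{Mb}
M(u^{b,\mu})=\mu M_b,\qquad\text{where }M_b\de c_\star\Gamma(\ep)\,\E[S_b^\alpha].
\end{equation}
We have $\e^xu^{b,\mu}(x)=\mu h_b(x-\log\mu)$, where $h_b(x)\de\e^x(1-\exp(-\e^{-bx}))\le\e^{-\ep|x|}$. Consider the rescaled profile $W(y)\de\ep^{-2}\mu h_b(y/\ep-\log\mu)$. Then
\begin{equation}\label{profile}
\begin{aligned}
&W(y)\le C\e^{-|y|}&&\text{if }\mu\asymp\ep^2,\\
&W(y)\to\lambda\e^{-y}\ind_{y>0}\quad(y\ne0)&&\text{if }\ep\to0\text{ and }\mu/\ep^2\to\lambda>0.
\end{aligned}
\end{equation}
In particular, if $\mu\asymp\ep^2$, then $u^{b,\mu}\in\U_L$ with $L$ independent of $b$.

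\begin{lem}\label{norm}
As $b\downarrow1$, $\ep^2M_b\to1$. Moreover, $M_b\asymp\ep^{-2}$ over all $b>1$.
\end{lem}

\begin{proof}
Apply \eqref{M} with $a=0$ to $u^{b,\ep^2}$. By \eqref{profile}, $\int xw_0\to1$ and $\iint J=\int w_0=O(\ep)$. Lemma \ref{apriori} gives $\iint x^2J\le C$, so $\iint|x|J\to0$ by the Cauchy--Schwarz inequality. The second claim follows from the first and \eqref{Mb}, since $1\le S_b^\alpha\le S_{b_0}$ for $b\ge b_0>1$.
\end{proof}

\subsection{A formula for the mean overlap}

Let $\nu$ be the image of $\N$ under
\[
\zeta\longmapsto(y,y')\de\big(M_b^{-b}\langle\zeta,\e^{-b\,\cdot}\rangle,\ M_{b'}^{-b'}\langle\zeta,\e^{-b'\cdot}\rangle\big),
\]
and let $(Y_i,Y_i')$ be a Poisson process with intensity $\nu$. Then $Q$ has the law of $\sum_iQ_i$, where $Q_i\de Y_iY_i'/(\sum_jY_j\sum_jY_j')$. Define
\begin{align*}
\psi(s,s')&\de\int(1-\e^{-sy-s'y'})\dd\nu,\qquad
\psi_k(s,s')\de\int(sy)^k(s'y')^k\e^{-sy-s'y'}\dd\nu,\\
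D(\lambda,\lambda')&\de\int(1-\e^{-\lambda^by})(1-\e^{-\lambda'^{b'}y'})\dd\nu.
\end{align*}
By \eqref{Mb}, $\psi(s,0)=s^\alpha$ and $\psi(0,s')=s'^{\alpha'}$, so that
\begin{equation}\label{psiD}
\psi(\lambda^b,\lambda'^{b'})=\lambda+\lambda'-D(\lambda,\lambda').
\end{equation}
Translating $\zeta$ shows that $D$ is homogeneous of degree one. The Mecke formula and the identity $x^{-k}=\Gamma(k)^{-1}\int_0^\infty s^{k-1}\e^{-sx}\dd s$ give, for $k\ge1$,
\begin{equation}\label{mecke}
\E\Big[\sum_iQ_i^k\Big]=\frac1{\Gamma(k)^2}\iint\psi_k\,\e^{-\psi}\frac{\dd s\dd s'}{ss'},\qquad
\E\Big[\sum_{i\ne j}Q_iQ_j\Big]=\iint\psi_1^2\,\e^{-\psi}\frac{\dd s\dd s'}{ss'}.
\end{equation}
Write $D(\theta)\de D(\theta,1-\theta)$ and $D^*\de\max_{[0,1]}D$. Note that $0\le D(\theta)\le\theta\wedge(1-\theta)$.

\begin{lem}\label{kendall}
The function $D$ is concave on $[0,1]$, and
\begin{equation}\label{tau}
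\E[Q]=\int_0^1\frac{-\theta(1-\theta)D''(\theta)}{1-D(\theta)}\dd\theta.
\end{equation}
Consequently, with $I\de2\int_0^1D(\theta)\dd\theta$, we have $I\le\E[Q]\le I/(1-D^*)$ and $D^*\le2D(1/2)$.
\end{lem}

\begin{proof}
Take $k=1$ in \eqref{mecke}, and substitute $s=\lambda^b$, $s'=\lambda'^{b'}$. This gives
\[
\E[Q]=\iint\partial_\lambda\partial_{\lambda'}D\ \e^{-\lambda-\lambda'+D}\dd\lambda\dd\lambda'.
\]
Write $(\lambda,\lambda')=R(\theta,1-\theta)$. By homogeneity, $\partial_\lambda\partial_{\lambda'}D=-\theta(1-\theta)D''(\theta)/R$. The left side is positive, so $D$ is concave. Since $\dd\lambda\dd\lambda'=R\dd R\dd\theta$, integrating over $R$ gives \eqref{tau}. Two integrations by parts give $-\int_0^1\theta(1-\theta)D''=I$. The boundary terms vanish because $D$ is concave and tends to $0$ at both ends. Finally, concavity gives $D(\theta)+D(1-\theta)\le2D(1/2)$.
\end{proof}

\begin{rem}
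The right side of \eqref{tau} is the classical expression of Kendall's $\tau$ for a max-stable pair. The lemma is thus an analogue of the identity of Dombry, Ribatet and Stoev \cite{DRS} between Kendall's $\tau$ and the probability of concurrent extremes.
\end{rem}

\subsection{Interaction of two fronts}

For $a,a'>0$, let
\begin{equation}\label{H}
H(a,a')\de(a+a')\log(a+a')-a\log a-a'\log a'=\int_0^\infty(1-\e^{-ax})(1-\e^{-a'x})\frac{\dd x}{x^2}.
\end{equation}
The two expressions agree, because both vanish on the axes and have mixed derivative $1/(a+a')$. The function $H$ is homogeneous of degree one. The integrations by parts in the proof of Lemma \ref{kendall} therefore give
\begin{equation}\label{HL}
2\int_0^1H\big(\theta a,(1-\theta)a'\big)\dd\theta=\Lambda(a,a').
\end{equation}

\begin{prop}\label{main}
If $\ep\to0$ and $\rho\to\rho_0\in[0,1]$, then for all $\lambda,\lambda'>0$,
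\[
\frac{D(\lambda,\lambda')}{\ep}\longrightarrow D_\infty(\lambda,\lambda')\de\int_0^\infty H\big(\lambda g(r),\lambda'g(\rho_0r)\big)\dd r.
\]
\end{prop}

\begin{proof}
Let $u_1,u_2,u_3$ be the solutions \eqref{mckean} with initial data
\[
u_{1,0}\de u^{b,\lambda/M_b},\qquad u_{2,0}\de u^{b',\lambda'/M_{b'}},\qquad u_{3,0}\de u_{1,0}+u_{2,0}-u_{1,0}u_{2,0}.
\]
By Lemma \ref{norm} and \eqref{profile}, these data lie in a fixed $\U_L$. By \eqref{duality} and \eqref{psiD}, their values of $M$ are $\lambda$, $\lambda'$ and $\lambda+\lambda'-D(\lambda,\lambda')$.

The interaction takes place at times of order $\ep^{-2}$, near the level $a\de3\log\ep$. So we set $U_i(\tau,z)\de u_i(\tau/\ep^2,a+z)$, and we apply \eqref{M} with this $a$ to the three solutions:
\begin{equation}\label{Dformula}
\frac{D(\lambda,\lambda')}\ep=\frac1\ep\int_\R(x-a)\e^xu_{1,0}u_{2,0}\dd x+\int_0^\infty\!\!\int_\R z\,\e^z\big(U_3^2-U_1^2-U_2^2\big)\dd z\dd\tau.
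\end{equation}

\emph{Step 1: the initial term.} We have $\e^xu_{1,0}\le C\ep^2$ and $u_{2,0}\le C\e^{-x_+}$. Hence
\begin{equation}\label{initial}
\e^xu_{1,0}u_{2,0}\le\min(\e^x,C\ep^2\e^{-x_+})\le C\ep^{3/2}\e^{-|x|/4},
\end{equation}
and the first term in \eqref{Dformula} tends to $0$.

\emph{Step 2: domination.} By \eqref{mckean}, $\max(u_1,u_2)\le u_3\le u_1+u_2$ at all times. Thus $|U_3^2-U_1^2-U_2^2|\le2U_1U_2$. Lemma \ref{apriori} gives $U_2\le C\Omega(z+\frac32\log\tau)$.

For $U_1$, we use $\e^xu_{1,0}\le C\ep^2$ in the maximum principle \eqref{maxp}, at the level $a'\de\log(\ep^2/\sqrt t)$. With \eqref{kernel}, it gives $w_1(t,a'+y)\le C\e^{a'}(1+y)$ for $y\ge0$. This means that $U_1\le C\Omega(z+\frac12\log\tau)$. Now
\[
\int_\R|z|\,\e^z\,\Omega\big(z+\tfrac12\log\tau\big)\,\Omega\big(z+\tfrac32\log\tau\big)\dd z\le C\min(\tau^{-1/2},\tau^{-3/2})\,(1+|\log\tau|)^3,
\]
and the right side is integrable on $(0,\infty)$. So the last integrand in \eqref{Dformula} has an integrable bound that does not depend on $\ep$. In particular, $D(\lambda,\lambda')=O(\ep)$.

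\emph{Step 3: the pointwise limit.} Fix $\tau>0$, and put $t\de\tau/\ep^2$ and $r\de(\pi\tau)^{-1/2}$. Let $W_1,W_2$ be the rescaled profiles \eqref{profile} of $u_{1,0},u_{2,0}$. By dominated convergence,
\begin{align*}
m_t(u_{1,0})&=\lambda-\int y\big(1-\e^{-y^2/4\tau}\big)W_1(y)\dd y\longrightarrow m_1\de\lambda g(r),\\
m_t(u_{2,0})&=\lambda'-\int y\big(1-\e^{-\rho^2y^2/4\tau}\big)W_2(y)\dd y\longrightarrow m_2\de\lambda'g(\rho_0r).
\end{align*}
In the second line, if $\rho_0>0$, then $\ep'\to0$ and $W_2$ converges. If $\rho_0=0$, only the bound on $W_2$ is needed. By \eqref{initial} and $D(\lambda,\lambda')\to0$, we also have $m_t(u_{3,0})\to m_3\de m_1+m_2$.

Since $f(t)=\ep^3f(\tau)$, Proposition \ref{wave} gives $U_i(\tau,z)\to\omega(z-\log(f(\tau)m_i))$. We now integrate in $z$ with \eqref{entropy}. The terms in $c_\omega$ cancel because $m_3=m_1+m_2$. So \eqref{Dformula} converges to $\int_0^\infty H(m_1,m_2)f(\tau)\dd\tau$. It remains to note that $f(\tau)=|\mathrm dr/\mathrm d\tau|$.
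\end{proof}

\subsection{Proof of Part (i) of Theorem \ref{thm1}}

By compactness, it suffices to consider sequences with $\ep\to0$ and $\rho\to\rho_0\in[0,1]$. Since $D^*\le2D(1/2)=O(\ep)$, Lemma \ref{kendall} gives $\E[Q]\sim I$. By Proposition \ref{main}, bounded convergence and \eqref{HL}, we have $I/\ep\to K(\rho_0)$. This proves the claim for the BBM, and $\kappa=K(0)$.

Lemma \ref{kendall} also holds for the REM, with the same proof. In that case,
\[
D(\lambda,\lambda')=\int_\R\e^xu^{b,\mu}(x)\,u^{b',\mu'}(x)\dd x,\qquad\mu\de\frac\lambda{\Gamma(\ep)},\quad\mu'\de\frac{\lambda'}{\Gamma(\ep')}.
\]
Suppose that $\rho_0>0$. Take $\ep\e^{-x}$ as the new variable, and use $1-\e^{-s^b}\le1\wedge s$ for domination. By \eqref{H}, $D(\lambda,\lambda')/\ep\to H(\lambda,\lambda'/\rho_0)$. Hence $\E[\QR]/\ep\to\Lambda(1,1/\rho_0)$.

Suppose that $\rho_0=0$, and put $l\de\log(\mu'/\mu)=\log(1/\rho)+O(1)$. We have
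\[
\big|h_b(x)-\e^{-(b-1)x}\ind_{x>0}\big|\le\e^{-|x|},\qquad\big|u^{b',\mu'}(x+\log\mu)-\ind_{x<l}\big|\le\e^{-|x-l|}.
\]
Since $\rho\ge\ep$, we also have $(b-1)l\to0$. Therefore
\[
D(\lambda,\lambda')=\mu\Big(\int_0^l\e^{-(b-1)x}\dd x+O(1)\Big)\sim\lambda\,\ep\log\frac1\rho.
\]
Lemma \ref{kendall} and bounded convergence give $\E[\QR]\sim\ep\log(1/\rho)$. \qed

\subsection{Proof of Part (ii) of Theorem \ref{thm1}}

Let $\nu_\infty$ be the image of $\mathrm dr\otimes x^{-2}\mathrm dx\otimes\p$ under $(xg(r),(xg(\rho_0r))^{1/\gamma}\sigma)$. Since $D$ is monotone and homogeneous, the convergence in Proposition \ref{main} is locally uniform. With \eqref{H}, this gives, for $s,s'>0$,
\[
\frac1\ep\int(1-\e^{-sy})(1-\e^{-s'y'})\dd\nu\longrightarrow D_\infty(s,s'^\gamma)=\int(1-\e^{-sy})(1-\e^{-s'y'})\dd\nu_\infty.
\]
The functions on the left are holomorphic on $\{\Re s>0,\Re s'>0\}$. They are locally uniformly bounded there, because $|1-\e^{-z}|\le C(1-\e^{-|z|})$ for $\Re z>0$. By Vitali's theorem, their derivatives converge. Thus $\psi_k/\ep\to\psi_k^\infty$ pointwise, where $\psi_k^\infty$ is defined from $\nu_\infty$. We also have $\psi\to s+s'^\gamma$. For later use, note that $\psi_1/(ss')$ is the Laplace transform of $yy'\nu$, so that
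\begin{equation}\label{vague}
\nu/\ep\longrightarrow\nu_\infty\qquad\text{vaguely on }(0,\infty)^2.
\end{equation}

We now pass to the limit in \eqref{mecke}. For $k=1$, the integral of the limit is
\[
\iint\partial_\lambda\partial_{\lambda'}D_\infty\,\e^{-\lambda-\lambda'}\dd\lambda\dd\lambda'=K(\rho_0).
\]
By Part (i), this is also the limit of the integrals. By Scheff\'e's lemma, $\psi_1\e^{-\psi}/\ep$ converges in $L^1(\mathrm ds\,\mathrm ds'/ss')$. For general $k$, we have $(\psi_k\e^{-\psi})(s,s')\le C_k(\psi_1\e^{-\psi})(s/2,s'/2)$. The generalized dominated convergence theorem then gives
\[
\frac1\ep\,\E\Big[\sum_iQ_i^k\Big]\longrightarrow\int\Big(\frac y{1+y}\Big)^k\E\Big[\Big(\frac{y'}{\sigma'+y'}\Big)^k\Big]\dd\nu_\infty=\iint\E[\Theta_{r,x}^k]\frac{\dd x}{x^2}\dd r.
\]

It remains to replace $\sum_iQ_i^k$ by $Q^k$. We have $0\le Q^k-\sum_iQ_i^k\le k\sum_{i\ne j}Q_iQ_j$. Since $x\e^{-x}\le1-\e^{-x}$, we have $\psi_1\le D(s^\alpha,s'^{\alpha'})\le2D^*\psi$. Hence
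\[
\E\Big[\sum_{i\ne j}Q_iQ_j\Big]\le2D^*\iint\psi_1\,\psi\,\e^{-\psi}\frac{\dd s\dd s'}{ss'}=2D^*\,\E[Q]=O(\ep^2),
\]
where the first equality comes from the integration over $R$ in Lemma \ref{kendall}. This proves (ii) for polynomial $\varphi$. Since $\E[Q]/\ep$ is bounded, uniform approximation gives the general case. \qed

\section{Proof of Theorem \ref{thm2}: the size of the gap with the REM}\label{sec3}

For small $\ep$, the estimate $\E[Q]\asymp\ep$ follows from Theorem \ref{thm1}, since $1\le K\le\kappa$. For $\beta\ge\beta_0>\beta_c$, the variable $Q$ is at least the square of the Gibbs weight of the top atom at $\beta_0$, so $\E[Q]$ is bounded below. It remains to prove \eqref{gap}. Write $G\de\E[\QR]-\E[Q]$.

\subsection{Reduction to a functional of the decoration}

Let $F(a)\de a\log S_{1/a}$ for $a\in(0,1)$, and $F(0)\de0$. By H\"older's inequality, $F$ is convex. It is non-negative, hence non-decreasing. Define
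\[
A\de\frac{S_b}{S_{b'}^{b/b'}}=\e^{b(F(\alpha)-F(\alpha'))}\ge1,\qquad\Phi(a)\de\E[\e^{F(a)}],\qquad\mathrm d\hP\de\frac{\e^{F(\alpha')}}{\Phi(\alpha')}\dd\p.
\]
Note that $\hE[A]\le\E[S_b]<\infty$.

A cluster with minimum $x$ has weights $\e^{-b\hat x}A$ and $\e^{-b'\hat x}$ at the two temperatures, where $\hat x\de x-F(\alpha')$. By a change of variables, as in \cite{PT},
\begin{equation}\label{tilt}
\text{the image of $\N$ under }\zeta\mapsto(\hat x,(d_j)_j)\text{ is }c_\star\Phi(\alpha')\,\e^{\hat x}\dd\hat x\otimes\hP.
\end{equation}
Let $p_1>p_2>\cdots$ and $p_1'>p_2'>\cdots$ be the Gibbs weights of one limiting REM at $\beta$ and $\beta'$. Let $(A_i)$ be i.i.d.\ with the $\hP$-law of $A$, independent of these weights. By \eqref{tilt}, we have in law
\[
\QR=\sum_ip_i'p_i,\qquad Q=\sum_ip_i'\tilde p_i,\qquad\text{where }\tilde p_i\de\frac{p_iA_i}{\Sigma},\quad\Sigma\de\sum_kp_kA_k.
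\]
The next lemma is a quantitative form of the comparison lemma of Pain and Zindy \cite{PZ}.

\begin{lem}\label{perturb}
There is a universal $c>0$ such that
\[
c\,\alpha\ep\ \hE\bigg[\Big(\frac{A_1-A_2}{(A_1\vee A_2)+\hE[A]}\Big)^2\bigg]\le G\le\min\big(\alpha,\E[\QR]\big)\ \hE\Big[\frac{(A-1)^2}A\Big].
\]
\end{lem}

\begin{proof}
We use the fact that a size-biased pick from $(p_i)$ has the $\mathrm{Beta}(1-\alpha,\alpha)$ law \cite{PY}. In particular, $\E[\sum_ip_i(1-p_i)]=\alpha$. Below, $\hE$ integrates only the $(A_i)$.

For the upper bound, put
\[
\eta\de\hE[A]\,\hE[1/A]-1=\frac12\,\hE\Big[\frac{(A_1-A_2)^2}{A_1A_2}\Big]\le\hE\Big[\frac{(A-1)^2}A\Big],
\]
where the inequality uses $A\ge1$. Since $\tilde p_i=p_i/(p_i+\sum_{j\ne i}p_jA_j/A_i)$, Jensen's inequality gives
\[
\hE[\tilde p_i]\ge\frac{p_i}{1+\eta(1-p_i)}\ge p_i-\eta\,p_i(1-p_i).
\]
So $G\le\eta\,\E[\sum_ip_i'p_i(1-p_i)]\le\eta\min(\alpha,\E[\QR])$.

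For the lower bound, write
\[
\sum_ip_i'(p_i-\tilde p_i)=\sum_{i<j}(p_i'-p_j')\,p_ip_j\,\frac{A_j-A_i}\Sigma.
\]
Exchanging $A_i$ and $A_j$ turns $\Sigma$ into $\Sigma^{ij}\de\Sigma+(p_i-p_j)(A_j-A_i)$. Averaging over this exchange gives
\[
G=\frac12\,\E\bigg[\sum_{i<j}(p_i'-p_j')(p_i-p_j)\,p_ip_j\ \hE\Big[\frac{(A_i-A_j)^2}{\Sigma\,\Sigma^{ij}}\Big]\bigg].
\]
Both $\Sigma$ and $\Sigma^{ij}$ are at most $(A_i\vee A_j)+\sum_{k\ne i,j}p_kA_k$. By Jensen's inequality in $(A_k)_{k\ne i,j}$, the inner expectation is at least the one in the statement.

All terms are non-negative, so we may keep only $i=1$, on the event $\{2/3\le p_1\le3/4\}$. On this event, $p_1'\ge p_1\ge2/3$, hence $\sum_{j>1}(p_1'-p_j')(p_1-p_j)p_1p_j\ge1/54$. By the Beta law, the event has probability at least $c\sin(\pi\alpha)\ge c\,\alpha\ep$.
\end{proof}

\subsection{Away from the critical temperature}\label{away}

We need the following estimates, proved in Appendix \ref{appC}. The third one is due to Bonnefont \cite[Proposition 3.4]{Bon}.

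\begin{lem}\label{tip}
Fix $b_0>1$.
\begin{enumerate}
\item $\E[S_b-1]\le C/b$ for all $b\ge b_0$.
\item $\p(d_1\le s)\ge cs$ for all $s\in(0,1]$.
\item $\p(S_{b_0}<1+\delta)>0$ for all $\delta>0$.
\end{enumerate}
\end{lem}

Fix $\ep_0\in(0,1)$. We prove \eqref{gap} for $\ep\ge\ep_0$, with constants depending on $\ep_0$. Put $h\de1-\alpha'/\alpha\in(0,1)$. Since $\rho\ge\ep_0$ and $1-\rho=\alpha h/\ep'$, we have to show that $G\asymp\alpha^2h^2$.

Let $\alpha''\de(1+\ep_0)\alpha$ and $b''\de1/\alpha''$. Then $b'>b>b''\ge b_0\de1/(1-\ep_0^2)$. Comparing the slopes of $F$ on $[0,\alpha]$, $[\alpha',\alpha]$ and $[\alpha,\alpha'']$ gives
\begin{equation}\label{sandwich}
h\log S_b\le\log A\le\frac{2h}{\ep_0}\log S_{b''}.
\end{equation}
Since $1\le\Phi(\alpha')\le\E[S_{b_0}]$, the density of $\hP$ lies between $c$ and $S_{b'}^{\alpha'}$. Also $\hE[A]\le C$.

\emph{Upper bound.} If $h\le\ep_0^2/4$, we use $(A-1)^2/A\le A\log^2A$ and \eqref{sandwich} to get
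\[
S_{b'}^{\alpha'}\frac{(A-1)^2}A\le Ch^2\,S_{b''}^{1-\ep_0/2}\log^2S_{b''}\le Ch^2(S_{b''}-1).
\]
If $h>\ep_0^2/4$, the left side is at most $S_{b'}^{b/b'}(A-1)\le S_b-1\le Ch^2(S_b-1)$. In both cases, Lemma \ref{tip}(i) gives $\hE[(A-1)^2/A]\le C\alpha h^2$. By Lemma \ref{perturb}, $G\le C\alpha^2h^2$.

\emph{Lower bound.} If $d_1\le\alpha$, then $S_b\ge1+1/\e$, so $\log A\ge h/4$. If $\log S_{b_0}\le\ep_0/16$, then $\log A\le h/8$. By Lemma \ref{tip}(ii) and (iii), we therefore have $A_1\ge\e^{h/8}A_2$ with probability at least $c\alpha$. On this event,
\[
\frac{A_1-A_2}{A_1+\hE[A]}\ge\frac{1-\e^{-h/8}}{1+\hE[A]}\ge ch.
\]
By Lemma \ref{perturb}, $G\ge c\,\alpha^2h^2$.

\subsection{Near the critical temperature}

By Subsection \ref{away} and compactness, it remains to prove \eqref{gap} along sequences with $\ep\to0$ and $\rho\to\rho_0\in[0,1]$. If $\rho_0<1$, it follows from Theorem \ref{thm1}(i) and \eqref{jensen}. So we assume that $\rho\to1$, and we show that $G\asymp\ep(1-\rho)^2$. All the inequalities below hold far enough along the sequence.

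This time, put
\[
\alpha''\de1-\frac{\ep'}2,\qquad b''\de\frac1{\alpha''},\qquad V\de F(\alpha'')-F(\alpha')\ge0,\qquad B\de\frac{A-1}{1-\rho}.
\]
By \eqref{Mb} and Lemma \ref{norm}, $\Phi(a)\sim1/(c_\star(1-a))$ as $a\uparrow1$. Hence $\hE[\e^V]=\Phi(\alpha'')/\Phi(\alpha')\to2$. Since $\alpha-\alpha'=(1-\rho)\ep'$, the convexity of $F$ gives $\log A\le2b(1-\rho)V\le3(1-\rho)V$. By convexity of the exponential,
\begin{equation}\label{BV}
B\le6(\e^{V/2}-1),\qquad\text{so that}\qquad\hE[B^2]\le C.
\end{equation}
As $\E[\QR]\sim\ep$, Lemma \ref{perturb} gives $G\le C\ep(1-\rho)^2$.

For the lower bound, note that $\hE[A]\to1$. By Lemma \ref{perturb}, it is enough to show that
\begin{equation}\label{nondeg}
\hP(B\ge1/4)\ge c\qquad\text{and}\qquad\hP(B\le1/8)\ge c.
\end{equation}
We have $\hE[A]\ge\Phi(\alpha)/\Phi(\alpha')$. Since $\Phi$ is convex,
\[
\hE[B]\ge\frac{\Phi(\alpha)-\Phi(\alpha')}{(1-\rho)\Phi(\alpha')}\ge1-\frac{\Phi(1-2\ep')}{\Phi(\alpha')}\longrightarrow\frac12.
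\]
With \eqref{BV}, the Paley--Zygmund inequality gives the first bound in \eqref{nondeg}.

For the second, by \eqref{BV}, it suffices to bound $\hP(V\le\delta)$ from below for a small fixed $\delta>0$. Let $\nu$ now be the measure associated with the pair $(b'',b')$. For this pair, \eqref{vague} holds with $\rho_0=1/2$ and $\gamma=1$. Consider the open set
\[
O\de\big\{(y,y'):1<y'<2,\ |\log(4y/y')|<\delta/2\big\}.
\]
Since $g(r)/g(r/2)\to1/4$ as $r\to\infty$, we have $\nu_\infty(O)>0$. Hence $\nu(O)\ge c\,\ep'$.

On the other hand, $y^{\alpha''}/y'^{\alpha'}=\e^VM_{b'}/M_{b''}$, and $M_{b'}/M_{b''}\to1/4$. So $(y,y')\in O$ implies $V\le\delta$. Since $y'$ is a function of $\hat x$, the product structure \eqref{tilt} gives
\[
\nu(O)\le\nu(y'>1)\,\hP(V\le\delta)=\frac{\hP(V\le\delta)}{\Gamma(\ep')}.
\]
Thus $\hP(V\le\delta)\ge c$. This proves \eqref{nondeg}, and Theorem \ref{thm2}. \qed

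\appendix
\section{Appendix}

\subsection{An upper bound on the front}\label{appA}

In this subsection and the next, constants may depend on $L$. As in \cite{HNRR}, we compare $w$ with the heat equation on a half-line. For $y,z\in\R$, let
\begin{align*}
k_t(y,z)&\de\frac{\e^{-(y-z)^2/4t}-\e^{-(y+z)^2/4t}}{\sqrt{4\pi t}}=f(t)\,yz\,\chi_t(y,z),\\
\chi_t(y,z)&\de\frac12\int_{-1}^1\e^{-(y^2+z^2-2\theta yz)/4t}\dd\theta\in(0,1].
\end{align*}
This kernel is symmetric, and odd in each variable. For $y,z\ge0$, it satisfies
\begin{equation}\label{kernel}
\int_0^\infty y\,k_t(y,z)\dd y=z,\qquad\int_0^\infty k_t(y,z)\dd y\le\frac z{\sqrt t},\qquad\int_0^\infty k_t(y,z)\dd t=y\wedge z.
\end{equation}
Since $\E[\sum_v\e^{-X_v(t)}]=1$, formula \eqref{mckean} gives $0\le w\le\min(\e^x,L)$. As $w$ is a bounded subsolution of the heat equation, the maximum principle on $[a,\infty)$ gives, for $s,y\ge0$ and $t>0$,
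\begin{equation}\label{maxp}
w(s+t,a+y)\le\int_0^\infty k_t(y,z)\,w(s,a+z)\dd z+\e^a\e^{-y^2/4t}.
\end{equation}
Here $\e^{-y^2/4t}$ bounds the probability of reaching the boundary by time $t$.

\begin{proof}[Proof of Lemma \ref{apriori}]
Put $t_n\de2^n-1$, $a_n\de-\frac32n\log2$ and $I_n\de\int(x-a_n)_+w(t_n,x)\dd x$, so that $I_0\le L$. Apply \eqref{maxp} with $s=t_n$, $t=2^n$ and $a=a_n$, and use $w\le\e^x$ below $a_n$. By \eqref{kernel},
\[
\int(x-a_n)_+w(t_{n+1},x)\dd x\le I_n+C2^{-n/2},\qquad\int_\R w(t_{n+1},x)\dd x\le C2^{-n/2}(1+I_n).
\]
Since $a_n-a_{n+1}$ is constant, we get $1+I_{n+1}\le(1+C2^{-n/2})(1+I_n)$. So $(I_n)$ is bounded, and $\int w(t_n,x)\dd x\to0$.

Let $t\in[t_{n+1},t_{n+2}]$. Then $f(t-t_n)\le\e^{a_n}$, and \eqref{maxp} gives $w(t,a_n+y)\le\e^{a_n}(1+I_ny)$ for $y\ge0$. As $a_n=-\frac32\log(1+t)+O(1)$ and $u\le1$, this is the claimed bound for $t\ge1$. For $t\le1$, it follows from $w\le\min(\e^x,L)$.

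In particular, for $0\le j\le3$ and $a\in\R$,
\begin{equation}\label{moments}
\int_\R|x-a|^jJ(s,x)\dd x\le C(1+s)^{-3/2}\big(1+|a|+\log(1+s)\big)^j.
\end{equation}
Duhamel's formula gives $\int x^jw(t,x)\dd x=\int x^jw_0\dd x-\int_0^t\!\int x^jJ\dd x\dd s$ for $j=0,1$. We let $t\to\infty$, using \eqref{moments}. For $j=0$, we get $\int w_0=\iint J$. For $j=1$, we get \eqref{M} with $a=0$, and hence with any $a$.
\end{proof}

\subsection{Uniform convergence to the travelling wave}\label{appB}

\begin{proof}[Proof of Proposition \ref{wave}]
\emph{Step 1: the slope ahead of the front.} Let $t\ge2$ and $a\de\log f(t)$. We claim that, for $0\le y\le R$,
\begin{equation}\label{slope}
\big|\e^yu(t,a+y)-m_t(u_0)\,y\big|\le C_1+C_R\,t^{-1/2}\log^3t,
\end{equation}
where $C_1$ does not depend on $R$. Write $z\de x-a$. Subtract Duhamel's formulas at $a+y$ and at $a-y$, and divide by $f(t)$. This gives
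\[
\e^yu(t,a+y)-\e^{-y}u(t,a-y)=y\,(T_1-T_2)-T_3,
\]
where
\begin{align*}
T_1&\de\int z\,\chi_t(y,z)\,w_0(x)\dd x,\\
T_2&\de\int_0^{t/2}\!\!\int z\,\frac{f(t-s)}{f(t)}\,\chi_{t-s}(y,z)\,J(s,x)\dd x\dd s,\\
T_3&\de\frac1{f(t)}\int_{t/2}^t\int k_{t-s}(y,z)\,J(s,x)\dd x\dd s.
\end{align*}

For $s\in[t/2,t]$, Lemma \ref{apriori} gives $J(s,x)\le Cf(t)\e^z\Omega(z)^2$. By the last identity in \eqref{kernel}, $|T_3|\le C\int|z|\e^z\Omega(z)^2\dd z\le C$, uniformly in $y$.

For $s\le t/2$, we have $|\frac{f(t-s)}{f(t)}\chi_{t-s}(y,z)-1|\le C(s+y^2+z^2)/t$. Using \eqref{moments} on $[0,t/2]$ and on $[t/2,\infty)$, we obtain
\[
T_2=\int_0^\infty\!\!\int zJ\dd x\dd s+O_R(t^{-1/2}\log^3t).
\]

For $T_1$, note that $|\partial_y\chi_t|\le t^{-1/2}$, so $|\chi_t(y,z)-\e^{-z^2/4t}|\le y/\sqrt t$. Also, the derivative of $x(1-\e^{-x^2/4t})$ is bounded by $C|x|/\sqrt t$. Since $\int(1+|x|)w_0\le C$ and $|a|\le C\log t$,
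\[
T_1=\int zw_0\dd x-\int x(1-\e^{-x^2/4t})w_0\dd x+O_R(t^{-1/2}\log^2t).
\]
By \eqref{M}, $T_1-T_2=m_t(u_0)+O_R(t^{-1/2}\log^3t)$. Since $0\le\e^{-y}u\le1$, this proves \eqref{slope}.

\emph{Step 2: from the slope to the wave.} We follow the argument of Lalley and Sellke \cite{LS}. Fix $T>0$, and put $y_v\de x+X_v(T)$. By the branching property,
\[
1-u^n(t_n,x+\log f(t_n))=\E[\Pi_{n,T}],\qquad\Pi_{n,T}\de\prod_{v\in\mathcal N_T}\big(1-u^n(t_n-T,\,y_v+\log f(t_n))\big).
\]
We have $f(t_n-T)/f(t_n)\to1$. We also have $m_{t_n-T}(u_0^n)\to m$, because $\int|x|w_0^n\le C$ and $\e^{-x^2/4t_n}-\e^{-x^2/4(t_n-T)}\to0$ uniformly in $x$.

Suppose that all the $y_v$ exceed a large constant. By \eqref{slope}, every limit point of $(\Pi_{n,T})_n$ then lies between the two products $\prod_v(1-(my_v\pm C_1)\e^{-y_v})$. By Proposition \ref{known}(i), almost surely as $T\to\infty$, we have $\min_vy_v\to\infty$, and both products tend to $\exp(-m\e^{-x}Z)$. Since $0\le\Pi_{n,T}\le1$, we conclude by Fatou's lemma in $n$ and dominated convergence in $T$.
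\end{proof}

\subsection{The first atoms of the decoration}\label{appC}

Given $\zeta=\sum_j\delta_{x_j}$ with $x_0\le x_1\le\cdots$, run independent copies of the BBM $X$ from its atoms for one unit of time. Call $\zeta_1$ the resulting configuration. Since
\begin{equation}\label{firstmoment}
\E[\langle\zeta_1,\e^{-b\,\cdot}\rangle\mid\zeta]=\e^{(b-1)^2}\langle\zeta,\e^{-b\,\cdot}\rangle,
\end{equation}
it is locally finite for $\N$-almost every $\zeta$.

This evolution preserves $\N$, which is a form of the known invariance of the extremal process (see \cite{CGS}). Indeed, let $\phi\ge0$ be continuous with compact support, and let $u_0\de1-\e^{-\phi}$. Then $u(1,\cdot)=1-\e^{-\phi_1}$, where $\phi_1$ is continuous with Gaussian decay. By \eqref{duality} and the definition of $M$ as a limit,
\[
\N\big[\E[1-\e^{-\langle\zeta_1,\phi\rangle}\mid\zeta]\big]=M(u(1,\cdot))=M(u_0)=\N[1-\e^{-\langle\zeta,\phi\rangle}].
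\]
The claim follows from the uniqueness of the L\'evy measure of an infinitely divisible point process \cite[Chapter 3]{Kal}.

\begin{proof}[Proof of Lemma \ref{tip}]
(i) Let $s\le1$. If $\zeta$ has no negative atom, let $P_s(\zeta)$ count the ordered pairs of distinct atoms $(y,y')$ with $y\in[0,1]$ and $|y-y'|\le s$. Otherwise, let $P_s(\zeta)\de0$. Then
\[
c_\star\,\E[\#\{j\ge1:d_j\le s\}]\le\N[P_s]=\N\big[\E[P_s(\zeta_1)\mid\zeta]\big].
\]

Put $\gamma_i\de\e^{-x_i^2/10}$. The expected number of such pairs in $\zeta_1$ with ancestors $(x_i,x_j)$ is at most $Cs\gamma_i\gamma_j$. For $i\ne j$, this follows from independence and the Gaussian density. For $i=j$, we use the many-to-two formula. If the two particles split at time $1-t$, their difference and their midpoint are independent Gaussian variables, with variances $4t$ and $2-t$. This gives the bound $C\e^{-x_i^2/5}\int_0^1s\,t^{-1/2}\dd t$.

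If $x_0\ge0$ or $0\in\{i,j\}$, then $\gamma_i\gamma_j\le\gamma_0$. Otherwise, the pair counts only if all the descendants of $x_0$ are non-negative. That event is independent of the pair, and has probability at most $C\gamma_0$. In all cases, the contribution of $(i,j)$ is at most $Cs\sqrt{\gamma_0\gamma_i\gamma_j}$. Since $\sqrt{\gamma_i}\le C\e^{-2x_i}$, Proposition \ref{known}(iii) gives
\[
\N[P_s]\le Cs\,\E[S_2^2]\int_\R\e^{x-x^2/20-4x}\dd x\le Cs.
\]
So the atoms $d_j\le1$ with $j\ge1$ contribute at most $C/b$ to $\E[S_b-1]$. The atoms $d_j>1$ contribute at most $\e^{-(b-b_0)}\E[S_{b_0}]\le C/b$.

(ii) and (iii). We may assume $\delta<1$. For large $L$, the set of $\zeta$ with $x_0\in[0,1]$ and $\langle\zeta,\e^{-b_0\cdot}\rangle\le L$ has positive $\N$-measure. Take $\zeta$ in this set. By \eqref{firstmoment} and Markov's inequality, with probability at least $1/2$, the descendants $y$ of $(x_j)_{j\ge1}$ satisfy $\sum\e^{-b_0y}\le L'\de2\e^{(b_0-1)^2}L$. Choose $R$ with $L'\e^{-b_0R}<\delta$. On the previous event, all these descendants lie above $-R$.

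Independently, with probability at least $cs$, the atom $x_0$ has exactly two descendants, both in $[-R-1,-R]$ and within distance $s$ of each other. Then $\min\zeta_1\in[-R-1,-R]$, and the decoration of $\zeta_1$ satisfies $d_1\le s$. By invariance,
\[
\N(\min\zeta\in[-R-1,-R])\ \p(d_1\le s)\ge cs,
\]
which proves (ii). Likewise, with probability at least $c$, the atom $x_0$ has a single descendant, which lies in $[-R-1,-R]$. The decoration of $\zeta_1$ then satisfies $S_{b_0}\le1+L'\e^{-b_0R}<1+\delta$, which proves (iii).
\end{proof}

\end{document}
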